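# Least suffixes and monomial algebras defined by Lyndon words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Fløystad proved that a monomial algebra defined by Lyndon words, with polynomial growth of degree $d$, has global dimension $d$ and has between $d-1$ and $d(d-1)/2$ relations. We give a short proof of all parts of their two main theorems. It rests on one inequality: the least suffix of a word strictly increases from each syzygy to the next. This gives the PBW basis, the upper and lower bounds on the global dimension, and the growth dichotomy.

## 1. Introduction

### The theorems

Let $K$ be a field and $X=\{x_1<\dots<x_g\}$ an alphabet with $g\ge2$. Order words lexicographically, a proper prefix being smaller than the whole word. A *Lyndon word* is a nonempty word that is smaller than each of its nonempty proper suffixes. This agrees with the definition by rotations [Lo, Prop. 5.1.2].

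Let $W$ be a nonempty, possibly infinite, set of Lyndon words of length at least $2$, none of which is a factor of another. Put
$$A=K\langle X\rangle/(W).$$
A word is *normal* if it has no factor in $W$. The ideal $(W)$ is spanned by the non-normal words, so the normal words form a basis of $A$. We write $w=0$ when $w$ is not normal. An *atom* is a normal Lyndon word, and $N\supseteq X$ denotes the set of atoms. Cardinalities and dimensions may equal $\infty$.

Let $\gamma(n)$ be the number of normal words of length at most $n$, and let $\operatorname{GKdim}A=\limsup\log\gamma(n)/\log n$. *Polynomial growth of degree $d$* means $\operatorname{GKdim}A=d<\infty$. A presentation is *standard finite* if the reduced Gröbner basis of its ideal is finite.

The following are Theorems A and B and Corollary 2.3 of [GF].

**Theorem A.**

1. The normal words are exactly the products $u_1\cdots u_n$ of atoms $u_1\ge\dots\ge u_n$, where $n\ge0$. These products are distinct and form a basis of $A$.
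2. The following are equivalent:
   - (i) $N$ is finite;
   - (ii) $A$ has polynomial growth;
   - (iii) $A$ satisfies a polynomial identity;
   - (iv) $A$ embeds in a matrix ring over a commutative $K$-algebra.

If $N=\{l_1>\dots>l_d\}$, then the words $l_1^{k_1}\cdots l_d^{k_d}$ with $k_i\ge 0$ form a basis, $\operatorname{GKdim}A=d$, and the Hilbert series is $\prod_i(1-t^{|l_i|})^{-1}$.

**Theorem B.**

1. The presentation of $A$ is standard finite if and only if $W$ is finite.
2. Suppose $W$ is finite, and let $m$ be the maximal length of its words. Then:
   - (i) $\operatorname{gldim}A\le|W|+1$;
   - (ii) $A$ either has polynomial growth or contains a free subalgebra on two monomials;
   - (iii) $A$ has polynomial growth if and only if every atom has length at most $m-1$.
3. Suppose $A$ has polynomial growth of degree $d$. Then
$$\operatorname{gldim}A=d\qquad\text{and}\qquad d-1\le|W|\le d(d-1)/2,$$
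so the presentation is standard finite. Moreover, the following are equivalent:
   - (i) $|W|=d(d-1)/2$;
   - (ii) $W=\{x_ix_j:1\le i<j\le d\}$;
   - (iii) $N=X$.

**Corollary C.** The algebra $A$ has polynomial growth of degree $d$ if and only if it has global dimension $d<\infty$ and contains no free subalgebra on two monomials.

Two points of wording in [GF] need interpretation. First, condition (iv) there reads "a matrix ring over $K$". The entries cannot lie in $K$ itself, since $A$ is infinite-dimensional. Our embedding has entries in a polynomial ring over $K$, hence in an extension field. Second, we count words of length at most $n$ in defining growth. This is the standard convention, and the formula $\operatorname{GKdim}A=d$ in [GF] requires it.

### Earlier proofs

The proof in [GF] develops lemmas on overlapping Lyndon words and imports four further results.

- The equality $\operatorname{gldim}A=d$ comes from a preprint of Gateva-Ivanova, or alternatively from Anick's structure theorem for monomial algebras of finite global dimension [A1, Thm. 6]. Corollary C also uses Anick's theorem.
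- The bound $|W|\ge d-1$ and B(2)(iii) use a lemma from the same preprint: the product of two consecutive atoms lies in $W$.
- B(2)(ii) uses Ufnarovski's growth criterion (see [U]).
- A(2) uses Borisenko's theorem on finitely presented monomial algebras (see [BBL]).

The simplest direct proof of $\operatorname{gldim}A=d$ that I know is due to Zhou and Lu [ZL, Thm. 2.11]. They first locate the Lyndon factors of a word relative to its standard factorization, and prove the lemma on consecutive atoms (Prop. 2.4). For the upper bound, they cut an Anick chain into new pieces to extract a monotone sequence of atoms. This is an induction with four cases, two of which require a further search among Lyndon suffixes (Lemma 2.7). For the lower bound, they construct a chain by another four-case analysis (Lemma 2.8).

Later treatments are [GI, Thm. II] and [Z, Appendix A]. Like [ZL], they use Anick chains and also cover non-monomial algebras with Lyndon obstructions, which are not considered here. My step-by-step comparison is with [GF] and [ZL].

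### What is new

The theorems are known, and the contribution is the proof. It has two new steps.

1. Each vertex of a chain already contains the required atom, namely its least suffix. A single inequality (Lemma 2) shows that these atoms increase. This replaces the induction in [ZL, Lemma 2.7].
2. The same inequality lets us extend a chain one atom at a time, unless two atoms yield a free subalgebra (Proposition 4). This one argument gives the lower bound and replaces both Anick's structure theorem and Ufnarovski's criterion.

The lemma on consecutive atoms and the lemmas locating Lyndon factors are not needed.

The other ingredients are classical. The graph in Section 2 is a form of Ufnarovski's graph of chains [U]. Lemma 1 goes back to Anick [A1, A2] and to Green, Happel and Zacharia [GHZ]. The least suffix is a standard tool for Lyndon words [Lo]. That the *relations* along a chain increase was observed in [GF, Prop. 6.4]. Section 4 specializes Shirshov's leading-word argument and the representation of monomial algebras by weighted automata (see [BBL] for both).

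We prove everything we use except four standard facts.

- **(F1)** A word of length at least $2$ is Lyndon if and only if it equals $uv$ for Lyndon words $u<v$ [Lo, Prop. 5.1.3]. In that case the definitions give $uv<v<vu$.
- **(F2)** Every word is uniquely a nonincreasing product of Lyndon words [Lo, Thm. 5.1.5].
- **(F3)** The left and right global dimensions of a connected graded algebra $A$ both equal $\sup\{n:\operatorname{Tor}^A_n(K,K)\ne0\}$ (see [Be]).
- **(F4)** An algebra over a field that satisfies a polynomial identity satisfies a nonzero multilinear one, by linearization.

## 2. The global dimension

Form a directed graph whose vertices are the nonempty normal words. Draw an arrow $p\to q$ when $pq=0$ but $pq'\ne0$ for every proper prefix $q'$ of $q$. An *$n$-path* is a path $p_1\to\dots\to p_n$ with $p_1\in X$.

**Lemma 1.** $\operatorname{gldim}A=\sup\{n:\text{there is an }n\text{-path}\}$.

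*Proof.* Let $p$ be a vertex. The kernel of the map $A\to pA$, $a\mapsto pa$, is spanned by the normal words $t$ with $pt=0$. Each such $t$ has exactly one prefix $q$ with $p\to q$, namely its shortest prefix with $pq=0$. So we have exact sequences of right modules
$$0\to\bigoplus_{x\in X}xA\to A\to K\to0,\qquad 0\to\bigoplus_{q:\;p\to q}qA\to A\to pA\to0.$$
Splicing them gives a free resolution of $K$ whose $n$th term, for $n\ge1$, has one copy of $A$ for each $n$-path. The differentials multiply by nonempty words, so they vanish after tensoring with $K$. Thus the $n$-paths index a basis of $\operatorname{Tor}_n^A(K,K)$. Now apply (F3). ∎

For a vertex $p$, let $\mu(p)$ be its **least nonempty suffix**. This word is normal and is smaller than its own nonempty proper suffixes, so it is an atom. If $p$ is an atom, then $\mu(p)=p$.

**Lemma 2.** If $p\to q$, then $q$ is a proper suffix of some $r\in W$ with $\mu(p)<r<\mu(q)$.

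*Proof.* Some $r\in W$ occurs in $pq$. By the minimality of $q$, it occurs as a suffix. Since $q$ is normal, $r=sq$ for a nonempty suffix $s$ of $p$. Then
$$\mu(p)\le s<r<\mu(q),$$
because $s$ is a proper prefix, and $\mu(q)$ a proper suffix, of the Lyndon word $r$. ∎

For example, take $x<y$ and $W=\{xxy,\,xyxyy,\,xyyy\}$. The vertices of the path $x\to yxyy\to y$ do not increase, and the middle one is not Lyndon. Their least suffixes are the atoms $x<xyy<y$.

**Lemma 3.** Let $v$ be an atom, and let $t$ be a normal word that is a product of atoms, each at most $v$.

- (a) If $p$ is a vertex with $pt=0$, then there is an arrow $p\to q$ with $\mu(q)\le v$.
- (b) $vt\ne0$.

*Proof.* (a) Let $q$ be the shortest prefix of $t$ with $pq=0$, so that $p\to q$. The word $q$ ends in a nonempty prefix $s$ of one of the atoms making up $t$. Hence $\mu(q)\le s\le v$.

(b) If $vt=0$, then (a) gives an arrow $v\to q$ with $\mu(q)\le v=\mu(v)$. This contradicts Lemma 2. ∎

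Call two atoms $u<v$ a *free pair* if every product of copies of $u$ and $v$, in any order, is normal.

**Proposition 4.** We have $\operatorname{gldim}A\le\min(|N|,\,|W|+1)$. If there is no free pair, then $\operatorname{gldim}A=|N|$.

*Proof.* By Lemma 2, an $n$-path gives an alternating sequence of atoms and relations
$$\mu(p_1)<r_1<\mu(p_2)<\dots<r_{n-1}<\mu(p_n).\tag{1}$$
So $n\le|N|$ and $n-1\le|W|$. Lemma 1 now gives the upper bound.

Suppose there is no free pair, and let $v_1<\dots<v_n$ be any atoms. By Lemma 1 it suffices to construct an $n$-path. We construct one with $\mu(p_i)\le v_i$ for all $i$. Start with $p_1=x_1$, the least nonempty word.

Given $p_i$ with $i<n$, put $u=\mu(p_i)$ and $v=v_{i+1}$, so that $u<v$. Some product of copies of $u$ and $v$ is zero. Choose one with the fewest factors. It has the form $ut$ or $vt$, where $t$ is a normal product of copies of $u$ and $v$. Lemma 3(b) excludes $vt$, so $ut=0$. Since $p_i$ ends in $u$, also $p_it=0$. Lemma 3(a) gives an arrow $p_i\to p_{i+1}$ with $\mu(p_{i+1})\le v_{i+1}$. ∎

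## 3. The basis, growth and relations

**Proof of A(1).** By Lemma 3(b) and induction on the number of factors, every nonincreasing product of atoms is normal. Conversely, the Lyndon factors that (F2) assigns to a normal word are normal, so they are atoms. Distinctness is the uniqueness in (F2). ∎

**Growth.** Take any $s$ distinct atoms, of total length $c$. Their nonincreasing products with all exponents at most $n$ show that $\gamma(cn)\ge(n+1)^s$. If $|N|=d$ is finite, A(1) also gives $\gamma(n)\le(n+1)^d$. Hence, whether or not $N$ is finite,
$$\operatorname{GKdim}A=|N|.\tag{2}$$
This proves (i)⇔(ii) in A(2). The basis and Hilbert series for finite $N$ are read off from A(1).

**Proof of Corollary C.** Suppose $u<v$ is a free pair. By (F1), $uv$ and $vu$ are distinct words of the same length. So distinct products of these two words are distinct normal words, and the two generate a free subalgebra.

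Consequently, if $A$ has no free subalgebra on two monomials, Proposition 4 and (2) give
$$\operatorname{gldim}A=|N|=\operatorname{GKdim}A.$$
If $A$ has such a subalgebra, its growth is exponential. Both directions of the corollary follow. ∎

**Proof of B(1).** The leading word of a nonzero element of $(W)$ has a factor in $W$, and no word of $W$ is a factor of another. So $W$ is the reduced Gröbner basis of $(W)$. ∎

**Proof of B(2).** Part (i) is in Proposition 4. Part (ii) follows from (i) and Corollary C.

For (iii), if all atoms have length at most $m-1$, then $N$ is finite and (2) gives polynomial growth. Conversely, suppose $A$ has polynomial growth of degree $d$. Then $|N|=d=\operatorname{gldim}A$, so there is a $d$-path. By (1), the atoms $\mu(p_1),\dots,\mu(p_d)$ are distinct, so they exhaust $N$. The first is a letter. By Lemma 2, each of the others is a proper suffix of a word of $W$. Thus all have length at most $m-1$. ∎

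**Proof of B(3).** By (2), Corollary C and Proposition 4,
$$|N|=d=\operatorname{gldim}A\le|W|+1.$$
By (F1), each $r\in W$ equals $uv$ for Lyndon words $u<v$. These are proper factors of $r$, so they are normal. Hence
$$W\subseteq\{uv:u,v\in N,\ u<v\},\tag{3}$$
and $|W|\le d(d-1)/2$. It remains to prove the equivalences.

(i)⇒(iii). Equality must hold in (3), so $x_ix_j\in W$ whenever $i<j$. If $N\neq X$, then by (F1) a shortest atom outside $X$ is a product of two shorter atoms $u<v$. These are letters, so $uv\in W$, a contradiction.

(iii)⇒(ii). Here $d=g$, and (3) gives one inclusion. For $i<j$, the word $x_ix_j$ is Lyndon but is not an atom. So it contains a word of $W$, and it must equal that word.

(ii)⇒(i). Count the words. ∎

## 4. Polynomial identities and matrices

We finish A(2) by proving (iii)⇒(i)⇒(iv)⇒(iii). No finiteness assumption on $W$ is needed.

**(iii)⇒(i).** By (F4), after scaling and renaming variables, $A$ satisfies an identity
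$$y_1\cdots y_n=\sum_{1\ne\sigma\in S_n}c_\sigma\,y_{\sigma(1)}\cdots y_{\sigma(n)},\qquad c_\sigma\in K.$$
Suppose there are $n$ atoms $u_1>\dots>u_n$, and substitute $y_i=u_i$. The left side is a normal word by A(1). Any other arrangement of these atoms has an adjacent pair $u<v$. Swapping that pair increases the word, since $uv<vu$. So every word on the right is strictly smaller than the word on the left. This contradicts the linear independence of normal words. Hence $|N|<n$.

**(i)⇒(iv).** Let $R=K[z_l:l\in N]$ be a commutative polynomial ring. Define a finite automaton whose states are the pairs $(l,s)$, where $l$ is an atom and $s$ is a nonempty suffix of $l$. Think of $s$ as the part of $l$ still to be read. There are $D=\sum_{l\in N}|l|$ states. The transitions labelled by a letter $x$ are
$$(l,xs)\xrightarrow{\ x\ }(l,s)\quad(s\text{ nonempty}),\qquad (l,x)\xrightarrow{\ x\ }(l',l')\quad(l'\in N,\ l'\le l).$$
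Give each of them the weight $z_l$. The weight of a walk is the product of the weights of its transitions. Walks may start and end at any state, and they have two properties.

- *The words spelled by walks are exactly the normal words.* By construction they are the factors of nonincreasing products of atoms, so this follows from A(1).
- *A walk is determined by its first state, its last state and its weight.* The weight gives the multiset of first coordinates of all states but the last. These coordinates are nonincreasing along the walk, so their sequence is determined. Finally, a state and the first coordinate of the next state determine the transition.

Define a homomorphism $\rho:K\langle X\rangle\to M_D(R)$ as follows. The entry $\rho(x)_{\alpha\beta}$ is the weight of the transition $\alpha\xrightarrow{x}\beta$, or $0$ if there is none. For a word $w$, the entry $\rho(w)_{\alpha\beta}$ is then the sum of the weights of the walks from $\alpha$ to $\beta$ that spell $w$.

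The products of a monomial of $R$ and a matrix unit form a $K$-basis of $M_D(R)$. By the second property, distinct walks contribute distinct elements of this basis. By the first property, $\rho$ therefore kills the non-normal words and sends the normal words to nonzero matrices with pairwise disjoint supports in this basis. So $\ker\rho=(W)$, and $A$ embeds in $M_D(R)$.

**(iv)⇒(iii).** For any commutative ring $R$, the ring $M_D(R)$ is spanned over $R$ by $D^2$ elements. It therefore satisfies the alternating multilinear identity
$$\sum_{\sigma\in S_{D^2+1}}\operatorname{sgn}(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(D^2+1)}=0,$$
and so does every subring. This completes the proof of Theorem A. ∎
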